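# Near-Optimal Nuclear Spin Sensing with Long-Lived Covalent Organic Framework Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract**:

Radical qubits in covalent organic frameworks (COFs) have spin relaxation times ($T_1$) above 300 μs at room temperature but stay coherent for only a few microseconds. The sensing sequences applied to them give either deep nuclear modulation or high spectral resolution. Herein, we determine how much of both is attainable, assuming Bloch relaxation and working to second order in the hyperfine coupling. We prove a limit on the frequency response of every microwave sequence. We then construct a closed-form sequence that reaches 98.6% of this limit when the Larmor period, coherence time and storage time are well separated. It has $T_1$-limited resolution and 2.25 times the signal of the best correlation spectroscopy based on π-pulse trains, which cuts the averaging time fivefold. A variant immune to inhomogeneous broadening gains a factor of 1.85. For weakly coupled $^{13}$C in COF-108, this variant is predicted to give about 380 times the signal of combination-peak echo modulation. The results are theoretical and improve the use of the qubit lifetime, not the lifetime itself.

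**Introduction**

Porous frameworks place electron spin qubits next to guest molecules, whose nuclei can be identified by electron spin echo envelope modulation (ESEEM).[1–3] Sun et al. reported $T_1$ = 359 μs for COF-5 and 306 μs for COF-108 at 298 K.[1] Carr−Purcell−Meiboom−Gill (CPMG) decoupling raised the phase memory times from 1.3 μs to 2.9 μs and 5.5 μs, respectively. CPMG gave the deepest nuclear modulation but did not separate $^{11}$B from $^{13}$C. Combination-peak (CP) ESEEM separated them with a weak signal. The authors called for a sequence with both merits.

Partial answers are known. Pulse trains and 5- and 6-pulse sequences deepen ESEEM.[4,5] Correlation spectroscopy, developed for diamond defects, places a storage period between two decoupling blocks and reaches $T_1$-limited resolution.[6,7] Tabatabaei et al. recently combined it with dipolar decoupling of trityl radicals at cryogenic temperature.[8] Correlation spectroscopy is therefore the benchmark to beat.

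Further progress requires optimizing the blocks against decoherence. For a static coupling, Khaneja et al. solved this problem with the relaxation-optimized pulse element (ROPE), which keeps spin order partly along the field and gains up to $e/2$ per transfer.[9] Smaller gains have since been reported for static-field sensing.[10,11] Oscillating fields and electron−nuclear transfer have been optimized numerically,[12–14] which does not certify a global optimum. We are not aware of a nearly tight limit for a precessing nucleus of random phase.

Herein, we derive such a limit and a sequence that almost attains it. The conserved-quantity argument and the slowly varying tilt come from ROPE, and the write−store−read layout comes from correlation spectroscopy. Three elements are new: a geometric inequality that halves the ROPE bound for an oscillating coupling, its extension to sequences of arbitrary structure, and a waveform that follows the nuclear precession within each Larmor period.

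## Results

**Spin model and figure of merit**

We use the standard rotating-frame Hamiltonian[3]

$$H=\boldsymbol\Omega(t)\cdot\mathbf S+\delta S_z+\sum_j\left[\omega_jI_z^j+S_z\left(A_jI_z^j+B_jI_x^j\right)\right]\qquad\text{eq.1}$$

where $\boldsymbol\Omega$ is the microwave field, $\delta$ the resonance offset, $\omega_j$ a nuclear Larmor frequency, and $A_j$, $B_j$ the hyperfine couplings. The nuclei are unpolarized and do not relax. The electron undergoes high-temperature Bloch relaxation with drive-independent times $T_2<T_1$. We define

$$1/T_\phi=1/T_2-1/T_1,\qquad \varepsilon=1/(\omega T_\phi).$$

A sequence is any $\boldsymbol\Omega(t)$ of duration $T$, with instantaneous pulses allowed, followed by readout of one magnetization component. The signal $V$ is half the difference between runs with opposite initial polarizations, in units of the equilibrium magnetization. At fixed receiver noise and repetition time, the averaging time scales as the inverse square of the modulation of $V$.

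In the frame that follows the microwave field and the offset, $S_z$ becomes $\mathbf n(t)\cdot\mathbf S$ for a unit vector $\mathbf n$. On resonance, any path $\mathbf n(t)$ can be produced with Rabi frequency $|\dot{\mathbf n}|$, and its jumps are pulses. Let $P=1-\mathbf n\mathbf n^{\mathsf T}$. To second order in the couplings,

$$V=e^{-T/T_1}\Big\{V_0+T_\phi^2\sum_j\left[a_j^2K(0)+b_j^2K(\omega_j)\right]\Big\}\qquad\text{eq.2}$$

where $a_j^2=A_j^2I_j(I_j+1)/3$, $b_j^2=B_j^2I_j(I_j+1)/3$, and $V_0$ is independent of the nuclei. The response is $K(\omega)=\mathbf l\cdot\mathbf w(T)$, where $\mathbf l$ is the unit readout direction and

$$\begin{aligned}
T_\phi\dot{\mathbf m}&=-P\mathbf m,\\
T_\phi\dot{\mathbf y}_c&=-P\mathbf y_c+\cos\omega t\;\mathbf n\times\mathbf m,\\
T_\phi\dot{\mathbf y}_s&=-P\mathbf y_s+\sin\omega t\;\mathbf n\times\mathbf m,\\
T_\phi\dot{\mathbf w}&=-P\mathbf w+\mathbf n\times(\mathbf y_c\cos\omega t+\mathbf y_s\sin\omega t).
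\end{aligned}\qquad\text{eq.3}$$

Initially $|\mathbf m|=1$ and the other vectors vanish. Here $\mathbf m$ is the unperturbed magnetization, $\mathbf y_c$ and $\mathbf y_s$ are the two quadratures of electron−nuclear order, and $\mathbf w$ is the magnetization returned by that order.

Suppose that a write block and a read block start a time $t_0$ apart, with a long storage period between them. Then $K$ contains a term $\Lambda\cos(\omega t_0+\text{const})$. By eq.2 this term decays with $T_1$, giving a line of width $1/(\pi T_1)$. The coefficient $\Lambda$ measures the sensitivity available at this resolution.

**Limit for arbitrary pulse sequences**

Let $\varepsilon\le0.1$. For every sequence, time and phase $\varphi$, the vector $\mathbf y=\mathbf y_c\cos\varphi+\mathbf y_s\sin\varphi$ obeys

$$|\mathbf y|^2+\kappa|\mathbf m|^2\le\kappa,\qquad \kappa=\frac{(1+5\varepsilon)^2}{8}.\qquad\text{eq.4}$$

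Consequently, $\Lambda\le\kappa$. The ROPE argument alone would give the constant 1/4.

The limit does not depend on a write−store−read layout. Resolving close frequencies requires a signal that varies rapidly with frequency, and for any sequence the signal in eq.2 satisfies

$$\left|\frac{\partial V}{\partial\omega_j}\right|\le b_j^2T_\phi^2\left(\kappa T+\frac{T_\phi}{2}\right)e^{-T/T_1}.\qquad\text{eq.5}$$

No restriction is placed on microwave power, pulse number or periodicity. Both inequalities are proved in Methods.

**Relaxation-optimized sequences**

Dephasing grows with the square of the transverse magnetization, whereas the transfer is proportional to that magnetization times the instantaneous nuclear field. A π-pulse train suffers full dephasing even when the field passes through zero. It is more efficient to make the transverse magnetization proportional to the field.

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be right-handed axes with $\mathbf m(0)=\mathbf e_1$. The *shaped* block is

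$$\mathbf n(t)=\chi(t)\sqrt{1-2p\cos^2\omega t}\;\mathbf e+\sqrt{2p}\,\cos\omega t\;\mathbf e_3,\qquad p\le\tfrac12,\qquad\text{eq.6}$$

where $\chi=\pm1$ changes sign at every second zero of $\cos\omega t$. This requires an amplitude-modulated field with Rabi frequency at most $\omega$, plus one π pulse per Larmor period. It is intended for narrow lines, $|\delta|\ll\omega$.

The *broadband* block is

$$\mathbf n(t)=\operatorname{sgn}(\cos\omega t)\left[\operatorname{sgn}(\sin\omega t)\sqrt{1-p}\;\mathbf e+\sqrt p\;\mathbf e_3\right],\qquad p\le1.\qquad\text{eq.7}$$

This is a resonant π-pulse train with an additional pulse of angle $2\arccos\sqrt p$ at each echo, and it amounts to ROPE built on CPMG. With instantaneous pulses, its action is exactly independent of $\delta$.

In the first half of either block, $\mathbf e=\mathbf e_1$ and

$$p(t)=\frac{1}{C\,e^{2(L-t/T_\phi)}-1},\qquad 0\le t\le LT_\phi,\qquad\text{eq.8}$$

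with $t$ counted from the start of the block. Here $L>0$ sets the length, $C=3$ for the shaped block, and $C=2$ for the broadband block. The shaped half-block ends with an extra plateau at $p=1/2$ lasting $2T_\phi\ln(9/8)$. In the second half, $\mathbf e=\mathbf e_2$ and the profile of $p$ is played backward. Each half consists of whole cycles of the waveform, and $p$ is held fixed within a cycle.

The complete sequence has four steps:

1. Apply the block.
2. Store the result along the field ($\mathbf n=\pm\mathbf e_2$) for a time $T_s$. A central π pulse refocuses the secular coupling, as in CP-ESEEM.
3. Repeat the block, delayed by $t_0$, with $(\mathbf e_1,\mathbf e_2)$ replaced by $(\mathbf e_2,-\mathbf e_1)$.
4. Read out along $-\mathbf e_1$.

With $\lambda=e^{-2L}$, the response is

$$K=\eta^2\cos\omega t_0,\qquad \eta_{\rm shaped}=\frac{256}{729}\,\frac{3-2\lambda}{3-\lambda},\qquad \eta_{\rm broadband}=\frac1\pi\,\frac{2-2\lambda}{2-\lambda}.\qquad\text{eq.9}$$

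At fixed $L$, the errors are $O(\varepsilon)$, transients that decay exponentially with $T_s/T_\phi$, and $O(|\delta|/\omega)$ for the shaped block. Taking $L=2$ already brings $\eta$ within 1% of its limiting value.

The frequency slope of $K$ at a zero crossing approaches $\eta^2T_s$. Let $\varepsilon\to0$ and $T_s/T_\phi\to\infty$, and then $L\to\infty$. The best coefficient over all sequences, for both modulation and slope, is then confined to

$$0.1233<\left(\frac{256}{729}\right)^2\le\Lambda_{\rm opt}\le\frac18=0.125.\qquad\text{eq.10}$$

**Comparison with established sequences and predictions for COFs**

Table 1 compares the sequences within the same model. The shaped sequence exceeds the best π-pulse correlation sequence by $(128\pi e/729)^2=2.25$ in signal, corresponding to 5.05 in averaging time. Its modulation is also larger than the deepest dip of direct CPMG, so $T_1$-limited resolution costs no modulation depth apart from the $T_1$ decay itself. No sequence can improve on it by more than 1.4% in this limit.

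**Table 1. Modulation coefficients at optimal block length for $\varepsilon\to0$.** The reference values are derived in Methods.

| Sequence | Coefficient | Resolution set by |
|---|---|---|
| 3-pulse and CP-ESEEM[1–3] | $\le4\varepsilon^2$ | $T_1$ |
| Direct CPMG, dip depth[1,5] | $8/(\pi e)^2=0.110$ | $T_2$ |
| Correlation with any π-pulse blocks[4,6,7] | $\le4/(\pi e)^2=0.0548$ | $T_1$ |
| Correlation with matched spin-lock blocks | $1/16=0.0625$ | $T_1$ |
| **Broadband sequence** | $1/\pi^2=0.101$ | $T_1$ |
| **Shaped sequence** | $(256/729)^2=0.123$ | $T_1$ |
| **Upper limit** | $1/8=0.125$ | $T_1$ |

Table 2 evaluates these formulas for $^{13}$C at X-band (3.67 MHz), using the relaxation times of Ref. 1 and $L=2$. Sequences are compared at equal $t_0$, and the additional $T_1$ loss during the longer blocks is included. Most of the gain over CP-ESEEM is already available from correlation spectroscopy. The last column is the advance over that benchmark.

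**Table 2. Predicted signal gains for weakly coupled $^{13}$C at 298 K.** Entries are broadband / shaped. Corrections of order $\varepsilon$ are omitted.

| Material and assumed $T_2$ | $\varepsilon$ | Over CP-ESEEM | Over π-pulse correlation |
|---|---|---|---|
| COF-108, 5.5 μs (CPMG) | 0.008 | 380 / 470 | 1.72 / 2.08 |
| COF-5, 2.9 μs (CPMG) | 0.015 | 110 / 130 | 1.77 / 2.16 |
| COF-108, 1.3 μs (Hahn echo) | 0.033 | 22 / 27 | 1.79 / 2.19 |

The model linewidth is about 1 kHz, against a $^{11}$B−$^{13}$C separation of 1 MHz. Nuclear dipolar and quadrupolar interactions will broaden real lines. The broadband sequence is the practical choice whenever the electron linewidth is comparable to the nuclear frequency.

**Dipolar decoupling and range of validity**

The Bloch model treats all dephasing as memoryless. The CPMG data show that some noise in these COFs is slower, so $T_2$ should be understood as the decay time that remains under rapid pulsing. Coupling between radicals may also matter. At the reported spin densities and full excitation, the textbook instantaneous-diffusion formula[3] gives decay times of 2.3 μs for COF-5 and 1.3 μs for COF-108.

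The same waveform idea gives the optimum when this coupling must be removed. Its zeroth-order average Hamiltonian vanishes precisely when the cycle average of $\mathbf n\mathbf n^{\mathsf T}$ is one third of the identity.[15,16] The Cauchy−Schwarz inequality then limits the coupling factor $|\langle\mathbf n\cos(\omega t-\varphi)\rangle|$ to $1/\sqrt6=0.408$. Equality holds for

$$n_3=\sqrt{2/3}\,\cos\omega t,\qquad n_{1,2}=\pm\sqrt{(1-n_3^2)/2},\qquad\text{eq.11}$$

with the four sign pairs used in four successive Larmor periods. For comparison, the sequence of Ref. 8 has a coupling factor of 0.34, although that value includes finite, error-tolerant pulses.

Three further limitations apply. First, eq.9 assumes instantaneous pulses. The 32 ns π pulses of Ref. 1 occupy 12% of a $^{13}$C period and about half of a $^1$H period. The upper limits hold for any pulse length. Second, each setting addresses one Larmor frequency, whereas CP-ESEEM surveys many at once. Third, the gains and eq.10 concern the second-order signal, which is the part that is additive over nuclei and permits their quantification. The gains shrink as $bT_\phi$ approaches unity. For a point-dipole $^{13}$C nucleus 1 nm from the radical in COF-108, $bT_\phi\le0.53$.

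A weaker limit holds to all orders. For one spin-1/2 nucleus with arbitrary couplings, even under radio-frequency driving,

$$|\partial V/\partial\omega|\le(A^2+B^2)\,T_2^2\,T/16.\qquad\text{eq.12}$$

**Conclusion**

In conclusion, the modulation depth of CPMG and the resolution of CP-ESEEM can be obtained in one sequence. Under Bloch relaxation and weak hyperfine coupling, the shaped sequence needs five times less averaging than π-pulse correlation spectroscopy and comes within 1.4% of a limit that applies to all microwave sequences. Within this model, substantial further gains in signal must come from a longer $T_2$, stronger coupling or higher polarization. This work does not raise the measured lifetimes of COF-5 or COF-108, and its predictions remain to be tested experimentally.

**Methods**

Time is measured in units of $T_\phi$, so that $\omega=1/\varepsilon$, except in the last subsection.

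**Second-order signal**

In the interaction frame of the microwave, offset and nuclear Zeeman terms, the coupling is $\mathbf n\cdot\mathbf S\otimes W(t)$. The nuclear operator $W$ is traceless, with normalized correlation

$$\langle W(t)W(t')\rangle=\sum_j\left[a_j^2+b_j^2\cos\omega_j(t-t')\right].$$

Subtracting the two runs removes the recovery toward equilibrium. Relaxation then acts on the electron vector components as $-1/T_1-P$. The first term gives the prefactor in eq.2, and the second generates a propagator $G(t,t')$.

One action of the coupling maps $\mathbf m\cdot\mathbf S\otimes1$ to $(\mathbf n\times\mathbf m)\cdot\mathbf S\otimes W(t')$. A second action, followed by the nuclear trace, supplies another cross product with $\mathbf n$ and the correlation above. This gives eq.2 with

$$K(\omega)=-\iint_{0<t'<t<T}(\mathbf n\times\mathbf l)(t)\cdot G(t,t')\,(\mathbf n\times\mathbf m)(t')\,\cos\omega(t-t')\,dt'\,dt,\qquad\text{eq.13}$$

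where $\mathbf l(t)=G(T,t)^{\mathsf T}\mathbf l$. Expanding the cosine gives eq.3. The offset is absorbed into $\mathbf n$ and $\mathbf l$, so the upper limits hold for each spin packet, and the signal bounds hold for any inhomogeneous ensemble.

**Geometric inequality**

Let $J$ be an interval of length $\pi/\omega$. Write $\langle\cdot\rangle$ for its average and $\|\cdot\|$ for its $L^2$ norm, and let $c=\cos(\omega t-\varphi)$. For constant vectors $\mathbf f,\mathbf g$ and any path $\mathbf n(t)$,

$$\left|\int_Jc\;\mathbf n\cdot(\mathbf f\times\mathbf g)\,dt\right|\le\frac{1}{\sqrt2}\,\|P\mathbf f\|\,\|P\mathbf g\|.\qquad\text{eq.14}$$

To prove this, choose coordinates with $\mathbf f$ and $\mathbf g$ in the 1−2 plane. Put $N=\langle\mathbf n\mathbf n^{\mathsf T}\rangle$ and $D=1-N$. Since $N$ is positive semidefinite with unit trace, the upper $2\times2$ block of $D$ has determinant

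$$(1-N_{11})(1-N_{22})-N_{12}^2=N_{33}+(N_{11}N_{22}-N_{12}^2)\ge N_{33}.$$

Therefore

$$\langle|P\mathbf f|^2\rangle\langle|P\mathbf g|^2\rangle\ge(\mathbf f^{\mathsf T}D\mathbf f)(\mathbf g^{\mathsf T}D\mathbf g)-(\mathbf f^{\mathsf T}D\mathbf g)^2\ge|\mathbf f\times\mathbf g|^2N_{33}=\langle[\mathbf n\cdot(\mathbf f\times\mathbf g)]^2\rangle.$$

The Cauchy−Schwarz inequality and $\langle c^2\rangle=1/2$ now give eq.14.

**Proof of eq.4**

By eq.3, $\dot{\mathbf y}=-P\mathbf y+c\,\mathbf n\times\mathbf m$. Let $\tilde{\mathbf m}$ and $\tilde{\mathbf y}$ be the means of the two endpoint values on $J$. Define

$$M=\|P\mathbf m\|,\qquad R=\|P\tilde{\mathbf y}\|,\qquad d=\|\mathbf y-\tilde{\mathbf y}\|.$$

A function $F$ with opposite endpoint values on $J$ obeys Wirtinger's inequality $\|F\|\le\varepsilon\|\dot F\|$, because its antiperiodic extension contains only odd harmonics of $\omega$. Using $|\mathbf n\times\mathbf m|=|P\mathbf m|$, we obtain

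$$\|\mathbf m-\tilde{\mathbf m}\|\le\varepsilon M,\qquad \|P\tilde{\mathbf m}\|\le(1+\varepsilon)M,\qquad d\le\varepsilon(R+d+M).$$

The change of $|\mathbf y|^2/2$ across $J$ is exactly

$$\tfrac12\Delta|\mathbf y|^2=\tilde{\mathbf y}\cdot\Delta\mathbf y=-\int_J\tilde{\mathbf y}\cdot P\mathbf y\,dt+\int_Jc\;\mathbf n\cdot(\mathbf m\times\tilde{\mathbf y})\,dt.$$

The first term is at most $-R^2+Rd$. In the second, write $\mathbf m=\tilde{\mathbf m}+(\mathbf m-\tilde{\mathbf m})$. The constant part contributes at most $(1+\varepsilon)MR/\sqrt2$ by eq.14, and the remainder at most $\varepsilon MR$. Substituting $d\le\varepsilon(R+M)/(1-\varepsilon)$ gives

$$\tfrac12\Delta|\mathbf y|^2\le-\alpha R^2+\beta MR\le\frac{\beta^2}{4\alpha}M^2,\qquad \alpha=\frac{1-2\varepsilon}{1-\varepsilon},\quad \beta=\frac{1+\varepsilon}{\sqrt2}+\varepsilon+\frac{\varepsilon}{1-\varepsilon}.$$

The function $\beta\sqrt{2/\alpha}$ has a power series in $\varepsilon$ with nonnegative coefficients, so it is convex. It equals 1 at $\varepsilon=0$ and is below 1.49 at $\varepsilon=0.1$. It is therefore at most $1+5\varepsilon$ on this range, which means $\beta^2/(4\alpha)\le\kappa$.

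Since $\tfrac12\Delta|\mathbf m|^2=-M^2$, the quantity $|\mathbf y|^2+\kappa|\mathbf m|^2$ does not increase across $J$. Extend the solution to negative times by $\mathbf n=\mathbf m=\mathbf m(0)$ and $\mathbf y=0$. Stepping backward from any time in intervals of $\pi/\omega$ proves eq.4.

**Proof of eq.5 and of $\Lambda\le\kappa$**

Define

$$\mathbf z_c(\tau)=\int_\tau^TG(t,\tau)^{\mathsf T}(\mathbf n\times\mathbf l)(t)\cos\omega t\,dt,$$

and define $\mathbf z_s$ with the sine. In reversed time, $(\mathbf l,\mathbf z_c,\mathbf z_s)$ obey equations of the same form as $(\mathbf m,\mathbf y_c,\mathbf y_s)$. Form the $3\times2$ matrices $Y=[\mathbf y_c,\mathbf y_s]$ and $Z=[\mathbf z_c,\mathbf z_s]$, with singular values $s_1\ge s_2$. Since eq.4 holds for every $\varphi$, both $s_1(Y)$ and $s_1(Z)$ are at most $\sqrt\kappa$.

A long storage period along an axis $\mathbf e$ has $G\to\mathbf e\mathbf e^{\mathsf T}$. The part of eq.13 that depends on $t_0$ is then

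$$-(\mathbf e\cdot\mathbf z_c)(\mathbf e\cdot\mathbf y_c)-(\mathbf e\cdot\mathbf z_s)(\mathbf e\cdot\mathbf y_s).$$

Delaying the read block rotates the pair $(\mathbf z_c,\mathbf z_s)$ at frequency $\omega$. Hence

$$\Lambda\le s_1(Y)\,s_1(Z)\le\kappa,\qquad\text{eq.15}$$

where $Y$ is taken at the start of storage and $Z$ at its end.

For a general sequence, differentiate eq.13 with respect to $\omega$. Write the resulting factor $t-t'$ as $\int_{t'}^td\tau$, and use $G(t,t')=G(t,\tau)G(\tau,t')$. This gives

$$\frac{dK}{d\omega}=\int_0^T(\mathbf z_s\cdot\mathbf y_c-\mathbf z_c\cdot\mathbf y_s)\,d\tau.\qquad\text{eq.16}$$

By von Neumann's trace inequality, the integrand has magnitude at most $s_1(Y)s_1(Z)+s_2(Y)s_2(Z)$. The first product integrates to at most $\kappa T$.

For the second product, the Frobenius norm satisfies $|PY|_F^2=|Y|_F^2-|Y^{\mathsf T}\mathbf n|^2\ge s_2(Y)^2$. Also, eq.3 implies

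$$\tfrac12\tfrac{d}{dt}|Y|_F^2\le-|PY|_F^2+|PY|_F\,|P\mathbf m|\le\tfrac12\left(|P\mathbf m|^2-|PY|_F^2\right).$$

Integrating from $Y(0)=0$ gives

$$\int_0^Ts_2(Y)^2\,dt\le\int_0^T|P\mathbf m|^2\,dt=\tfrac12\left(1-|\mathbf m(T)|^2\right)\le\tfrac12.$$

The same bound holds for $Z$. The Cauchy−Schwarz inequality then yields $|dK/d\omega|\le\kappa T+1/2$, which is eq.5 once units are restored.

**Derivation of eq.9**

*Cycle averages.* Take $\delta=0$ for now. In eq.6, a shift by one Larmor period reverses $\chi$ alone, so all averages linear in $\chi$ vanish. In eq.7, the corresponding averages vanish by reflection about an extremum or a zero of $\cos\omega t$. Both waveforms thus satisfy

$$\langle\mathbf n\rangle=\langle\mathbf n\sin\omega t\rangle=0,\qquad \langle\mathbf n\cos\omega t\rangle=u\,\mathbf e_3,\qquad \langle\mathbf n\mathbf n^{\mathsf T}\rangle=(1-p)\,\mathbf e\mathbf e^{\mathsf T}+p\,\mathbf e_3\mathbf e_3^{\mathsf T}.$$

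Here $u=k\sqrt p$, with $k=1/\sqrt2$ for the shaped block and $k=2/\pi$ for the broadband block.

The coefficients of eq.3 are bounded. Their deviations from the cycle averages have time integrals that vanish at cycle ends and are $O(\varepsilon)$ in between. Integration by parts and Grönwall's inequality show that averaging changes the solution by $O(\varepsilon)$ over a block of fixed length. Replacing the stepped $p$ by eq.8 has the same order of error.

*First half-block.* The averaged solution has $\mathbf m=x\,\mathbf e_1$, $\mathbf y_c=r\,\mathbf e_2$ and $\mathbf y_s=0$, with

$$\dot x=-px,\qquad \dot r=-r+ux.$$

Put $q=e^{2(t-L)}/C$ and $q_0=\lambda/C$, so that $p=q/(1-q)$. Substitution verifies

$$x=\sqrt{\frac{1-q}{1-q_0}},\qquad r=\frac k2\sqrt{\frac{q}{1-q_0}}\,\left(1-e^{-2t}\right).$$

At $t=L$, the broadband block has $x^2=1/(2-\lambda)$ and $r/x=(1-\lambda)/\pi$. The shaped block has $x_L^2=2/(3-\lambda)$ and $r_L/x_L=(1-\lambda)/4$.

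On the plateau, $p=u=1/2$, so $x$ decays at rate 1/2 and $x-r$ at rate 1. They are multiplied by 8/9 and 64/81, respectively. The shaped half-block therefore ends with

$$x=\tfrac89\,x_L,\qquad r=\tfrac{8}{81}(3-2\lambda)\,x_L.$$

*Second half-block.* Now $\dot x=-x$ and $\dot r=-pr+ux$. This generator is the time-reversed transpose of the first, with the two coordinates exchanged. If $x,r$ are the midpoint values and $h$ is the half-block length, the full propagator is

$$\begin{pmatrix}e^{-h}&0\\ r&x\end{pmatrix}\begin{pmatrix}x&0\\ r&e^{-h}\end{pmatrix}.$$

Its lower-left entry is $\eta=2xr$, which gives both values in eq.9.

*Storage and readout.* After the first block, the averaged $\mathbf m$ and $\mathbf w$ lie along $\mathbf e_1$. During storage, eq.3 conserves all $\mathbf e_2$ components exactly, and the other components are $O((1+T_s)^2e^{-T_s})$. Up to the stated errors, only $\mathbf y_c=\eta\,\mathbf e_2$ survives.

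The delayed block has $\langle\mathbf n\cos\omega t\rangle=u\cos\omega t_0\,\mathbf e_3$ and $\langle\mathbf n\sin\omega t\rangle=u\sin\omega t_0\,\mathbf e_3$. It converts $\mathbf y_c$ into $\mathbf w$ just as the first block converted $\mathbf m$ into $\mathbf y_c$, with the extra factor $\cos\omega t_0$. Thus $\mathbf w=-\eta^2\cos\omega t_0\,\mathbf e_1$, which proves eq.9.

The same conversion factors give $(\mathbf z_c,\mathbf z_s)=-\eta(\cos\omega t_0,\sin\omega t_0)\,\mathbf e_2$ during storage, up to the same errors. Hence eq.16 gives the claimed slope,

$$dK/d\omega=-T_s\left[\eta^2\sin\omega t_0+O(\varepsilon)\right]+O(1).$$

**Resonance offsets**

Between successive extrema of $\cos\omega t$, the broadband block has $\mathbf n$ along one axis, with each sign for half the time. The offset rotation about this axis commutes with the hyperfine coupling and with relaxation. It therefore cancels exactly.

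In the shaped block, $\mathbf n$ is antisymmetric about each sign change of $\chi$. The offset propagator thus returns to the identity after every Larmor period, and within a period it turns $\mathbf n$ by at most $\pi|\delta|/\omega$. Grönwall's inequality gives an error $O(|\delta|/\omega)$. During storage, the central π pulse cancels the offset for both sequences.

**Reference sequences**

Each entry with a storage period follows from eq.15, since the same estimates apply to $Y$ and $Z$.

*3-pulse and CP-ESEEM.* The vector $\mathbf n$ is constant during each transfer interval, so $|\mathbf y|\le|\int c\,dt|\le2\varepsilon$.

*π-pulse blocks.* Here $\mathbf n=\pm\mathbf e_3$ for any pulse timing. A block of length $t$ gives $|\mathbf y|\le e^{-t}\int|c|\,dt\le2/(\pi e)+O(\varepsilon)$. Resonant CPMG with $t=1$ attains this value.

*Direct CPMG.* The averaged equations give $|K|=\tfrac12(2t/\pi)^2e^{-t}$, which is largest at $t=2$.

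*Matched spin lock.* At the Hartmann−Hahn condition,[17] $\mathbf n=(\cos\omega t,\sin\omega t,0)$. The averaged decay rates are $(1/2,1/2,1)$ and the coupling factor is 1/2. Starting along the lock axis gives $|\mathbf y|=e^{-t/2}-e^{-t}$, with maximum 1/4.

**Proof of eq.12**

This is the argument of Ref. 9 applied to eq.1. Write the difference operator of the two runs as $\mathbf m\cdot\boldsymbol\sigma\otimes1+Q$, where $Q$ has zero nuclear partial trace and $\mathbf m$ now denotes the exact magnetization. Use the Hilbert−Schmidt norm with $\|\sigma_z\otimes1\|=1$, and let $P$ select the transverse electron components.

Only the hyperfine term exchanges norm between the two parts. With $v=\sqrt{A^2+B^2}/2$,

$$\tfrac12\tfrac{d}{dt}|\mathbf m|^2\le-\frac{|P\mathbf m|^2}{T_2}-E,\qquad \tfrac12\tfrac{d}{dt}\|Q\|^2\le-\frac{\|PQ\|^2}{T_2}+E,\qquad |E|\le v\,|P\mathbf m|\,\|PQ\|.$$

Let $\zeta\in(0,1)$ solve $(1-\zeta^2)vT_2=2\zeta$. Then

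$$\tfrac12\tfrac{d}{dt}\left(\|Q\|^2+\zeta^2|\mathbf m|^2\right)\le-\left(\|PQ\|-\zeta|P\mathbf m|\right)^2/T_2\le0,$$

so $\|Q\|\le\zeta\le vT_2/2$. The corresponding part $Q'$ of the backward-propagated observable obeys the same bound. Finally, $\partial V/\partial\omega=\int_0^T\langle Q',-i[I_z,Q]\rangle\,dt$, and commutation with $I_z$ has norm 1 for spin 1/2. This proves eq.12.

## Data availability

No experiments or simulations were performed. Material parameters come from the June 2025 arXiv version of Ref. 1, and the table entries are evaluations of the formulas above.
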